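\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{{\sf Z}}
\DeclareMathOperator{\sbh}{sbh}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Zero sets of holomorphic functions:\\ conversion theorems with the optimal lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be subharmonic on a domain $D\subset\CC$ with non-polar boundary, and let a sequence $\Z\subset D$ satisfy the scale of integral estimates that holds for the zeros of holomorphic functions bounded by $\exp M$. For continuous $M$, B.\,N.~Khabibullin and F.\,B.~Khabibullin found a holomorphic $f\ne0$ with $f(\Z)=0$ such that $\ln|f|$ exceeds the mean of $M$ over a disc of radius $r$ by at most $\ln(1/r)+(1+\e)\ln(1+|z|)$. We replace this term, for arbitrary subharmonic $M$, by $\ln(\omega/r)$, where $\omega$ is essentially the harmonic measure of the disc. The new term is optimal in every such domain, and for every continuous radial $M$ on the unit disc. For radii proportional to the distance to the boundary, the additive term can be omitted exactly in Parreau--Widom domains. We also find all continuous radial $M$ for which the scale of estimates is an exact criterion.
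\end{abstract}

\section{Introduction}

The conversion theorems of \cite[Theorems 1, 2]{KK19} reverse the necessary conditions for zero subsets obtained in \cite{KR}. For subharmonic functions they give a criterion. For holomorphic functions they leave a gap, because the majorant has to be raised. Our aim is to find the size of this gap. From \cite{KK19}, \cite{KR} our proofs use only the necessary conditions, stated below as Theorem~A.

\subsection{Notation, definitions, conventions}

Throughout, $D\subset\CC$ is a domain, $\partial D$ is its boundary in $\CC\cup\{\infty\}$, and $d(z):=\dist(z,\CC\setminus D)$. We write $D(z,r)$ for an open disc, $\DD:=D(0,1)$, and $\lambda$ for Lebesgue measure. The classes $\sbh_*(D)$ and $\Hol_*(D)$ consist of the subharmonic functions $\not\equiv-\infty$ and the holomorphic functions $\not\equiv0$. The Riesz measure of $u$ is $\nu_u:=\frac1{2\pi}\Delta u$, and $M^{*r}(z)$ is the mean of $M$ over $D(z,r)$. Sequences $\Z\subset D$ have no limit points in $D$. Their counting measures are $n_\Z$, and $f(\Z)=0$ means $\nu_{\ln|f|}\ge n_\Z$. The letter $C$ denotes constants that may change from line to line.

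A subdomain $\Omega\Subset D$ is {\it standard\/} if it is bounded by finitely many disjoint smooth Jordan curves and each of its holes contains a point outside $D$. Every $D$ is exhausted by standard subdomains.

Suppose that $\partial D$ is non-polar, so that the Green function $G_D$ exists. Fix $z_0\in D$ and put
\[
G:=G_D(\cdot,z_0),\qquad \gamma:=\min\{G,1\}.
\]
Moving $z_0$ changes $\gamma$ by a factor bounded above and below. The {\it inner radius\/} $\rho(z)$ is defined by $G_D(\zeta,z)=\ln\frac{\rho(z)}{|\zeta-z|}+o(1)$ as $\zeta\to z$. We shall use three elementary facts:
\begin{gather}
d(z)\le\rho(z)\le C(1+|z|)^2,\label{rho}\\
G_D(\zeta,z)+\ln|\zeta-z|\le\ln\rho(z)+\ln\bigl(1+|\zeta-z|/d(z)\bigr),\label{green}\\
h_0(z):=G(z)+\ln|z-z_0|\ \text{ is harmonic on $D$, and }\ h_0(z)\ge\ln(1+|z|)-C.\label{h0}
\end{gather}
For \eqref{rho}, note that $1/\rho(z)$ is at least the capacity of the image of a fixed non-polar compact subset of $\CC\setminus D$ under $\xi\mapsto1/(\xi-z)$. In a standard subdomain, the left side of \eqref{green} is the mean of $\ln|\xi-\zeta|$ with respect to harmonic measure at $z$, and $\ln\rho(z)$ is the mean of $\ln|\xi-z|$. This gives \eqref{green} by exhaustion.

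\subsection{Main results}

\begin{definition}[\cite{KK19}]
Let $S\subset D$ be a compact set with non-empty interior, and let $b>0$. The class $\sbh_0^+(D\setminus S;\le b)$ of {\it test functions\/} consists of the subharmonic $v\colon D\setminus S\to[0,b]$ that tend to $0$ at $\partial D$. Those vanishing outside a compact subset of $D$ form $\sbh_{00}^+(D\setminus S;\le b)$. A measure $\mu$ is an {\it affine balayage\/} of $\nu$ outside $S$ with respect to a class $F$ if, for some $C$,
\[
\int_{D\setminus S}v\dd\nu\le\int_{D\setminus S}v\dd\mu+C\quad\text{for all }v\in F.
\]
\end{definition}

\begin{theorem}[criterion for subharmonic functions]\label{t1}
Let $D\subset\CC$ be any domain, $M\in\sbh_*(D)$, $\mu:=\nu_M$, $b>0$, and let $\nu$ be a positive Radon measure on $D$. The following are equivalent.
\begin{itemize}
\item[\bf s1.] There are $u\in\sbh_*(D)$ and $N\ge0$ with $\nu_u\ge\nu$ and $u(z)\le M(z)+N\ln(2+|z|)$ on $D$.
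\item[\bf s2.] For every $S$, $\mu$ is an affine balayage of $\nu$ outside $S$ with respect to $\sbh_0^+(D\setminus S;\le b)$.
\item[\bf s3.] For some $S$, the same holds with respect to $\sbh_{00}^+(D\setminus S;\le b)\cap C^\infty(D\setminus S)$.
\end{itemize}
If $\partial D$ is non-polar, one can take $N=0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{KK19}, $M$ is continuous and $\partial D$ is non-polar. For polar $\partial D$ the term with $N$ is needed, as $M=0$ and a point mass $\nu$ show.
\end{remark}

\subsubsection{Choice of the lifting of $M$}

For non-polar $\partial D$ and $0<r<d(z)$ put
\begin{equation}\label{lift}
\omega(z,r):=\frac{\gamma(z)}{\ln(e\rho(z)/r)}\le1,\qquad
M^\sharp(z):=\inf_{0<r<d(z)}\Bigl(M^{*r}(z)+\ln\frac{\omega(z,r)}r\Bigr).
\end{equation}
If $r\le d(z)/2$, Harnack's inequality gives $G_D(\cdot,z)\asymp\ln(\rho(z)/r)$ on $\partial D(z,r)$. So if also $G(z)\le1/2$, then $\omega(z,r)$ is comparable to the harmonic measure of this circle at $z_0$ in $D\setminus\overline{D(z,r)}$. For $D=\DD$,
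\begin{equation}\label{disc}
\ln\frac{\omega(z,r)}r=\ln\frac{d(z)}r-\ln\ln\frac{e\,d(z)}r+O(1).
\end{equation}

\begin{theorem}[necessary/sufficient conditions for holomorphic functions]\label{t2}
Let $M\in\sbh_*(D)$ and $\Z\subset D$. Then {\bf h1}$\,\Rightarrow\,${\bf h2}$\,\Leftrightarrow\,${\bf h3}, where:
\begin{itemize}
\item[\bf h1.] There is $f\in\Hol_*(D)$ with $f(\Z)=0$ and $|f|\le\exp M$.
\item[\bf h2.] Statement {\bf s2} holds for $\nu=n_\Z$.
\item[\bf h3.] Statement {\bf s3} holds for $\nu=n_\Z$.
\end{itemize}
Conversely, let {\bf h3} hold. If $\partial D$ is non-polar, there is $f\in\Hol_*(D)$ with
\begin{equation}\label{main}
f(\Z)=0\quad\text{and}\quad|f|\le\exp M^\sharp\ \text{ on }D.
\end{equation}
If $\partial D$ is polar, there are $N$ and $f\in\Hol_*(D)$ with $f(\Z)=0$ and
\[
\ln|f(z)|\le M^{*r}(z)+\ln\frac1{r\ln(e/r)}+N\ln(2+|z|),\qquad0<r<\min\{1,d(z)\}.
\]
\end{theorem}

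\begin{remark}
In \cite[Theorem 2]{KK19} a continuous radius function $r\le1$ is fixed in advance. The additive term there is $\ln(1/r)+(1+\e)\ln(1+|z|)$, or $\ln(1/r)$ if $D$ is simply connected or has an exterior point. These terms come from the minorant theorems of Khabibullin and Baiguskarov \cite{KB}, which rest on H\"ormander's $L^2$ estimate. The same terms appear in the sequel \cite{KK20}, which treats discontinuous and $\delta$-subharmonic majorants, and also $D=\CC$ with other test functions. The criteria of \cite{KM} concern exact zero sets, which is a different problem. Our proof starts from Berndtsson's pointwise inequality for the $\bar\partial$-equation \cite{B92}, \cite{B96} in place of the $L^2$ estimate.
\end{remark}

\begin{remark}
Condition {\bf h3} is unaffected by adding a harmonic function to $M$, so any harmonic function may be added to $M^\sharp$ in \eqref{main}. The bound is optimal in the following two senses.
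\begin{itemize}
\item In {\it every\/} domain with non-polar boundary, the theorem becomes false if any function tending to $+\infty$ at $\partial D$ is subtracted from $M^\sharp$ (Theorem~\ref{t3}).
\item For {\it every\/} continuous radial $M$ on $\DD$, it becomes false if any non-negative radial function unbounded near $\partial\DD$ is subtracted (Theorem~\ref{t5}).
\end{itemize}
We make no optimality claim for the bound with polar $\partial D$. The authors of \cite{KK19} expected that the gap could not be closed in general, even for $\DD$. Corollary~\ref{c2} confirms this and determines the radial $M$ for which it does close. Theorem~\ref{t4} determines the domains in which the additive term can be omitted.
\end{remark}

\begin{example}
Let $M(z)=(1-|z|)^{-p}$ on $\DD$, with $p>0$. Near $\partial\DD$ we have $M^{*r}-M\asymp r^2d^{-p-2}$ for $r\le d/2$. Hence
\[
M^\sharp=M+\frac p2\ln\frac1d-\ln\ln\frac ed+O(1),
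\]
and Theorem~\ref{t5} shows that both correction terms are exact. The best choice of $r$ in \cite{KK19}, \cite{KK20} gives $M+(1+\frac p2)\ln\frac1d+O(1)$.
\end{example}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Proof of the implications s1$\,\Rightarrow\,$s2 and h1$\,\Rightarrow\,$h2}

\begin{theoA}[{\cite[Main Theorem]{KR}, \cite[\S2.1]{KK19}}]
For every domain $D\subset\CC$ and every $M\in\sbh_*(D)$, statement {\bf s1} with $N=0$ implies {\bf s2}.
\end{theoA}

Apply this to $M+N\ln(2+|z|)$. Its Riesz measure exceeds $\mu$ by a measure of mass at most $N$, and test functions are bounded by $b$. This gives {\bf s1}$\,\Rightarrow\,${\bf s2}. Taking $u=\ln|f|$ gives {\bf h1}$\,\Rightarrow\,${\bf h2}. The implication {\bf s2}$\,\Rightarrow\,${\bf s3} is trivial.

\subsection{Proof of the implication s3$\,\Rightarrow\,$s1}

Let $\mathcal V$ be the cone of non-negative functions in $C_c^\infty(D)$. If $V\in\mathcal V$ is subharmonic on $D\setminus S$, then $V\le\max_SV$. Scaling $V$ and using {\bf s3}, we obtain
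\begin{equation}\label{hom}
\int_DV\dd(\nu-\mu)\le C_0\max_SV
\end{equation}
with $C_0\ge0$ independent of $V$. On the real space $C_c(D)\times C(S)$ define
\[
q(\varphi,\chi):=\sup\Bigl\{\int V\dd(\nu-\mu)-C_0\max_S(V-\chi)^+\colon V\in\mathcal V,\ \Delta V\ge-2\pi\varphi\text{ on }D\setminus S\Bigr\}.
\]

The set of competitors is non-empty. Indeed, take an interior point $z_1$ of $S$ and a standard $\Omega\Subset D(0,R)$ containing $S\cup\supp\varphi$. For large $a$, the function $W:=aG_\Omega(\cdot,z_1)+|z|^2-R^2$ exceeds $2$ on $\supp\varphi$, and it is negative near $\partial\Omega$. Let $\theta$ be smooth and convex, with $\theta(t)=0$ for $t\le0$ and $\theta(t)=t-1$ for $t\ge2$. Extend $\theta(W)$ by zero outside $\Omega$ and cut it off near $z_1$. A large multiple of the result is a competitor.

The functional $q$ is superadditive and positively homogeneous, and $q(0,0)=0$ by \eqref{hom}. Since $q>-\infty$, it is finite. By the Hahn--Banach theorem it has a linear majorant. This majorant is positive, because $V=0$ gives $q(\varphi,\chi)\ge0$ for $\varphi,\chi\ge0$. It is therefore given by positive Radon measures $\sigma$ on $D$ and $\tau$ on $S$. Evaluating it at $(-\frac1{2\pi}\Delta V,V|_S)$ for $V\in\mathcal V$, we get
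\[
-\tfrac1{2\pi}\Delta\sigma+\tau\ge\nu-\mu\quad\text{as distributions on }D.
\]
Choose $U\in\sbh_*(D)$ with $\nu_U=\tau$ and $U\le N\ln(2+|z|)$. The logarithmic potential of $\tau$ minus a constant will do. For non-polar $\partial D$ take $U=-\int G_D(\cdot,\zeta)\dd\tau(\zeta)$ and $N=0$. The distribution $u:=M+U-\sigma$ satisfies $\frac1{2\pi}\Delta u\ge\nu$, so it is a subharmonic function. We have $u\le M+U$ almost everywhere, and hence everywhere. Theorem~\ref{t1} is proved.\qed

\subsection{Proof of the implication h3$\,\Rightarrow\,$h1 with the lifting $M^\sharp$}

The logarithm in $\omega$ comes from the following lemma.

\begin{lemma}\label{l1}
On $D(z,R)$ let $p$ be continuous and subharmonic with $0\le p\le P$, let $w$ be bounded and measurable, and let $Y$ be Lipschitz. Suppose that $|Y|=p|w|$ and $\bar\partial Y=|w|^2$ almost everywhere. Then, with an absolute constant $C$,
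\[
\int_{D(z,r)}|w|\dd\lambda\le\frac{CPr}{\ln(R/r)}\qquad(0<r\le R/2).
\]
\end{lemma}

\begin{proof}
By scaling, assume $z=0$ and $R=P=1$. For a real Lipschitz $\chi$ with compact support in $\DD$, integration by parts gives $\int\chi^2|w|^2\le\int|\chi||\nabla\chi|\,p|w|$. Hence
\begin{equation}\label{cac}
\int\chi^2|w|^2\dd\lambda\le\int|\nabla\chi|^2p^2\dd\lambda.
\end{equation}
Let $E(t)$ be the integral of $|w|^2$ over $D(0,\min\{t,3/4\})$. By \eqref{cac}, $E\le C$. This settles the case $L:=\ln(1/r)\le2$, so let $L>2$.

Put $m:=1/L+\max_{|\zeta|\le r}p(\zeta)$, so that $1/L\le m\le3/2$. By the maximum principle,
\begin{equation}\label{two}
p(\zeta)\le m-1/L+L^{-1}\ln^+(|\zeta|/r).
\end{equation}
We claim that
\begin{equation}\label{en}
E(re^k)\le C(2+k)^2m/L\qquad(k\ge0).
\end{equation}
For $k\ge L/2$ this follows from $E\le C$ and $m\ge1/L$. For $k<L/2$ put $T:=mL/4<L/2$. Let $\chi$ be $1$ for $|\zeta|\le re^k$, $0$ for $|\zeta|\ge re^{k+T}$, and linear in $\ln|\zeta|$ in between. By \eqref{two}, $p\le(2+k)m$ on $\supp\chi$. So \eqref{cac} gives $E(re^k)\le2\pi(2+k)^2m^2/T$, which is \eqref{en}.

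Apply the Cauchy--Pompeiu formula to $Y$ times a fixed cut-off, supported in $D(0,3/4)$ and equal to $1$ on $D(0,1/2)$. Since $|Y|\le|w|$, we get
\[
|Y(\zeta)|\le C+\int_{D(0,3/4)}\frac{|w(\xi)|^2}{|\zeta-\xi|}\dd\lambda(\xi)\qquad(|\zeta|<r).
\]
Integrate over $D(0,r)$ and use \eqref{en} and $r\le C/L^2\le Cm/L$:
\begin{equation}\label{Y}
\int_{D(0,r)}|Y|\dd\lambda\le Cr^2+Cr\sum_{k=0}^\infty e^{-k}E(re^k)\le\frac{Crm}L.
\end{equation}

It remains to treat $X:=\{\zeta\in D(0,r)\colon p(\zeta)<m/2\}$. Take $|\zeta_0|\le r$ with $p(\zeta_0)=m-1/L$. By \eqref{two}, $m+1/L-p\ge0$ on $D(\zeta_0,2r)\supset X$. The submean inequality gives
\[
\frac m2\lambda(X)\le\int_{D(\zeta_0,2r)}(m+1/L-p)\dd\lambda\le\frac{8\pi r^2}L.
\]
Together with \eqref{en} and \eqref{Y}, this yields
\[
\int_{D(0,r)}|w|\dd\lambda\le\frac2m\int_{D(0,r)}|Y|\dd\lambda+\bigl(\lambda(X)E(r)\bigr)^{1/2}\le\frac{Cr}L.\qedhere
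\]
\end{proof}

We shall apply Lemma~\ref{l1} in discs that may contain boundary points. For this we need a Harnack inequality across thin parts of the boundary.

\begin{lemma}\label{l2}
There are absolute constants $\e_0\in(0,1)$ and $C$ with the following property. Let $\Omega\ni z_0$ be a bounded smooth domain, let $d,\rho,\gamma$ refer to $\Omega$, and let $z\in\Omega\setminus\{z_0\}$. Then $\gamma\le C\gamma(z)$ on $\Omega\cap D(z,R)$, where
\begin{equation}\label{R}
R:=\tfrac12\min\bigl\{d(z)^{1-\e_0}\rho(z)^{\e_0},\ |z-z_0|\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d(z)$ and $\ell:=\ln(\rho(z)/d)$. If $\e_0\ell\le1/4$, then $R\le\frac23\min\{d,|z-z_0|\}$ and the usual Harnack inequality applies.

Let $\e_0\ell>1/4$. Let $q$ be the probability that Brownian motion from $z$ meets $\partial\Omega$ before leaving $D(z,3R)$. The function $G_\Omega(\cdot,z)+\ln(|\cdot-z|/d)$ is harmonic on $\Omega$ and equals $\ell$ at $z$. Within $\overline{D(z,3R)}$ it is at most $\ell+\ln(1+3R/d)$ by \eqref{green}, and at most $\ln(3R/d)$ at points of $\partial\Omega$. Therefore
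\[
q\ell\le\ln(1+3R/d)\le1+\e_0\ell\le5\e_0\ell.
\]

A point $\zeta\in\Omega\cap D(z,R)$ can be joined to $z_0$ by a curve on which $\gamma>\gamma(\zeta)/2$. This curve crosses the annulus with centre $z$ and radii $R$, $2R$. By Beurling's projection theorem, the motion meets the curve before leaving $D(z,3R)$ with probability at least an absolute $c_0>0$. Take $\e_0:=c_0/10$. Then it meets the curve before $\partial\Omega$ with probability at least $c_0/2$. Since $\gamma$ is positive and superharmonic, $\gamma(z)\ge c_0\gamma(\zeta)/4$.
\end{proof}

\begin{propos}\label{p1}
Let $s\in\sbh_*(D)$. If $\partial D$ is non-polar, there are $g\in\Hol_*(D)$ and $c\in(0,1)$ such that
\begin{equation}\label{int}
\int_{D(z,r)}|g|e^{-s}\dd\lambda\le r\,\omega(z,r)\qquad(z\in D,\ 0<r\le c\,d(z)).
\end{equation}
If $\partial D$ is polar, the same holds for $r\le c\min\{1,d(z)\}$, with $(1+|z|)^3/\ln(e/r)$ in place of $\omega(z,r)$.
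\end{propos}

\begin{proof}
Let $\partial D$ be non-polar. By \eqref{h0} we may pass to $s-2h_0$, so it suffices to prove \eqref{int} with an extra factor $C(1+|z|)^2$ on the right. Moving $z_0$, assume $s(z_0)>-\infty$. Then $\nu_s$ has no atom at $z_0$. So there is $\delta\in(0,1)$ with $D(z_0,3\delta)\Subset D$ and $e^{-s}\in L^4(D(z_0,3\delta))$.

Put $B:=D(z_0,\delta)$. Let $\phi\in C_c^\infty(B)$ be non-negative and radial about $z_0$, with integral $\pi$. Its Cauchy transform $\widehat\phi:=\phi*\frac1{\pi z}$ satisfies $\bar\partial\widehat\phi=\phi$ and equals $1/(z-z_0)$ outside $B$. Exhaust $D$ by standard domains $\Omega_n\supset D(z_0,3\delta)$. Let $s_n\ge s$ be mollifications of $s$, smooth and subharmonic near $\overline\Omega_n$, with $s_n\to s$ pointwise.

{\it The $\bar\partial$-equation.} Put $\mathcal Av:=e^{s_n}\partial(e^{-s_n}v)$ and $\mathcal Bv:=e^{-s_n}\bar\partial(e^{s_n}v)$. Direct computation gives
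\begin{equation}\label{AB}
\mathcal{AB}=\mathcal{BA}+\tfrac12\Delta s_n,\qquad
\bar\partial(\bar vw)=\overline{\mathcal Av}\,w+\bar v\,\mathcal Bw,\qquad
\partial(\bar vw)=\overline{\mathcal Bv}\,w+\bar v\,\mathcal Aw.
\end{equation}
Consider the Dirichlet problem
\[
\mathcal{BA}v=\phi e^{-s_n}\ \text{ in }\Omega_n,\qquad v=0\ \text{ on }\partial\Omega_n.
\]
Its principal part is $\Delta/4$, so its index is zero. By \eqref{AB}, a solution of the homogeneous problem has $\int|\mathcal Av|^2=0$. Then $e^{-s_n}v$ is antiholomorphic, and hence zero. Thus the problem has a solution $v\in C^\infty(\overline\Omega_n)$. Put $w:=\mathcal Av$. The function
\[
g_n:=1+(z-z_0)\bigl(e^{s_n}w-\widehat\phi\,\bigr)
\]
is holomorphic on $\Omega_n$ and satisfies $g_n(z_0)=1$. Outside $B$ we have $|g_n|e^{-s_n}=|z-z_0||w|$.

{\it Berndtsson's inequality\/} \cite{B92}, \cite{B96}. By \eqref{AB},
\[
\partial\bar\partial|v|^2=|\mathcal Av|^2+|\mathcal Bv|^2+2\operatorname{Re}(\bar v\,\mathcal{BA}v)+\tfrac12|v|^2\Delta s_n.
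\]
For $p_\e:=(|v|^2+\e)^{1/2}$ the left side equals $2p_\e\partial\bar\partial p_\e+2|\bar\partial p_\e|^2$, and $2|\bar\partial p_\e|\le|\mathcal Av|+|\mathcal Bv|$. Letting $\e\to0$, we find that $p:=|v|$ satisfies
\begin{equation}\label{kato}
\Delta p\ge p\,\Delta s_n-4\phi e^{-s}\quad\text{in }\Omega_n.
\end{equation}
Hence $p\le\frac2\pi\int G_D(\cdot,\zeta)\phi(\zeta)e^{-s(\zeta)}\dd\lambda(\zeta)\le C$ on $\overline B$. By the maximum principle $p\le C\gamma_n$ on $\Omega_n$, where $\gamma_n$ refers to $\Omega_n$ and $C$ does not depend on $n$.

{\it The estimate.} Extend $p$, $w$ and $Y:=\bar vw$ by zero outside $\Omega_n$. Then $Y$ is Lipschitz. On $\CC\setminus\overline B$ the function $p$ is continuous and subharmonic, and $\bar\partial Y=|w|^2$ almost everywhere by \eqref{AB}.

Let $|z-z_0|\ge2\delta$. Define $R_n$ and $R$ by \eqref{R} for $\Omega_n$ and $D$ respectively, so that $R_n\to R$. Since $d(z)\le d(z_0)+|z-z_0|$, there is $c>0$ with $c\,d(z)\le R/3$ for all such $z$. For $r\le c\,d(z)$ and large $n$, Lemmas~\ref{l1} and \ref{l2} give
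\[
\int_{D(z,r)}|g_n|e^{-s_n}\dd\lambda\le C|z-z_0|\,\frac{r\gamma(z)}{\ln(R_n/r)}.
\]
By the submean inequality and the maximum principle, the $g_n$ are locally uniformly bounded on $D$. A subsequence converges to some $g$ with $g(z_0)=1$. By Fatou's lemma the last estimate holds for $g$, $s$ and $R$.

Next, $\ln(e\rho(z)/r)\le C(1+|z|)\ln(R/r)$. If the minimum in \eqref{R} is its first entry, this follows from $\ln(2R/r)\ge\e_0\ln(\rho(z)/r)$. Otherwise $R\ge\delta$, and it follows from \eqref{rho}. This proves the required bound for $|z-z_0|\ge2\delta$. For $|z-z_0|<2\delta$ and small $c$, H\"older's inequality bounds the integral in \eqref{int} by $Cr^{3/2}\le Cr\omega(z,r)$.

{\it Polar boundary.} Run the same construction with $s+\ln(1+|z|^2)$ in place of $s$. Then $\Delta s_n\ge c_1>0$ on $B$. Choose $a>0$ so that $a\mathbf 1_B-4\phi e^{-s}$ has integral zero. This density is the Laplacian of a bounded continuous function $\psi\ge a/c_1$ on $\CC$. By \eqref{kato}, $p-\psi$ is subharmonic on $\{p>\psi\}\Subset\Omega_n$, so this set is empty. Thus $p\le C$, and we finish as above, using Lemma~\ref{l1} with $R=\delta$.
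\end{proof}

Now let {\bf h3} hold and let $\partial D$ be non-polar. Take $f_\Z\in\Hol_*(D)$ whose zero sequence is $\Z$. By Theorem~\ref{t1} there is $s\in\sbh_*(D)$ with $\ln|f_\Z|+s\le M$. Put $f:=f_\Z g$, with $g$ from Proposition~\ref{p1}. Then $|f|e^{-M}\le|g|e^{-s}$ almost everywhere. The submean inequality and Jensen's inequality give
\[
\ln|f(z)|\le M^{*r}(z)+\ln\Bigl(\frac1{\pi r^2}\int_{D(z,r)}|g|e^{-s}\dd\lambda\Bigr)\le M^{*r}(z)+\ln\frac{\omega(z,r)}r
\]
for $r\le c\,d(z)$. Both $M^{*r}(z)$ and $\omega(z,r)$ increase with $r$, so $cf$ satisfies this bound for all $r<d(z)$. For polar $\partial D$ argue in the same way with $M+N\ln(2+|z|)$. Theorem~\ref{t2} is proved.\qed

\section{Optimality of the lifting in every domain}

The empty sequence satisfies {\bf h2} for every $M$, and it already gives the lower bound.

\begin{theorem}\label{t3}
Let $\partial D$ be non-polar, let $\beta\colon D\to\mathbb R$ tend to $+\infty$ at $\partial D$, and let $r_0>0$ be continuous on $D$. There are $M\in\sbh_*(D)\cap C(D)$ and a continuous function $r$ with $0<r<\min\{r_0,d\}$ such that no $f\in\Hol_*(D)$ satisfies
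\begin{equation}\label{no}
\ln|f(z)|\le M^{*r(z)}(z)+\ln\frac{\omega(z,r(z))}{r(z)}-\beta(z)\quad\text{on }D.
\end{equation}
\end{theorem}

Taking $r_0=o(d)$, we see that one also cannot subtract a function of $d/r$ that tends to infinity. We first construct a cut-off.

\begin{lemma}\label{l3}
Every compact $K\subset D$ containing $z_0$ lies in a standard domain $\Omega'$ with the following property. For each $\kappa\in(0,1)$ there is $P\in C^\infty(\CC)$ with $P=0$ near $K$, $P=\ln\kappa$ near $\CC\setminus\Omega'$, and $\int_D\gamma e^P|\Delta P|\dd\lambda\le C$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Fix $0<t<\min_KG$. Choose $\Omega'$ so large that $G':=G_{\Omega'}(\cdot,z_0)$ exceeds $t$ on $K$ and $(G-G')(z_0)\le t$. Extend $G'$ by zero. Fix a smooth $\theta$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $H:=\kappa+(1-\kappa)\theta^2$ and $P:=\ln H(G'/t)$.

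The function $H''-(H')^2/H$ is bounded uniformly in $\kappa$. So $e^P|\Delta P|\le Ct^{-2}|\nabla G'|^2$ on $\{t/2\le G'\le t\}$, and it vanishes elsewhere. By the coarea formula,
\[
\int_{\{t/2\le G'\le t\}}G|\nabla G'|^2\dd\lambda=2\pi\int_{t/2}^t\bigl(x+(G-G')(z_0)\bigr)\dd x\le2\pi t^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Assume $r_0\le d/2$. Fix a standard $\Omega_0\ni z_0$ and a disc $B\Subset\Omega_0$, and put $K_0:=\overline\Omega_0$. For $n\ge1$ we construct standard domains $\Omega_n$, compact sets $K_n\supset\Omega_n$, finite sets $A_n\subset\Omega_n\setminus K_{n-1}$, harmonic functions $h_n$ on $D$, and functions $P_n$ that are bounded and harmonic outside $\Omega_n$. The $n$th step has three parts.

(i) Let $Q$ be the monic polynomial with simple zeros at $\bigcup_{j<n}A_j$. There are an integer $m_n\ge\deg Q$ and a zero-free $F_n\in\Hol_*(D)$ such that
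\[
h_n:=\ln|F_n|-m_nh_0\quad\text{satisfies}\quad|h_n|\le2^{-n}\ \text{ on }\overline\Omega_{n-1}.
\]
Indeed, near $\overline\Omega_{n-1}$ we have $h_0=\operatorname{Re}\varphi+\sum c_j\ln|z-b_j|$, with $\varphi$ holomorphic and one point $b_j\notin D$ in each hole. By Dirichlet's approximation theorem, choose $m_n$ with all $m_nc_j$ close to integers $k_j$. By Runge's theorem, approximate $m_n\varphi$ by a rational function $\psi$ without poles in $D$. Then take $F_n:=e^\psi\prod(z-b_j)^{k_j}$.

Put $q_n:=Q/(F_1\cdots F_n)$ and $H_n:=\sum_{1\le j<n}P_j+\sum_{1\le j\le n}h_j$. By \eqref{h0} there is $C_n$ with
\begin{equation}\label{Cn}
|q_n|e^{H_n}\le C_n\ \text{ on }D\setminus\Omega_{n-1},\qquad|q_n|\ge1/C_n\ \text{ on }B.
\end{equation}

(ii) Choose a compact $K\subset D$ such that $e^{-\beta}\le1/(nC_n^2)$ outside $K$. Let $K$ contain $K_{n-1}$ and the $n$th member of a fixed exhaustion of $D$. Take $\Omega'$ from Lemma~\ref{l3} and a standard $\Omega_n\Supset\Omega'$. Fix $\delta_n>0$ smaller than $\dist(\Omega',\partial\Omega_n)$ and than $\min_{\partial\Omega_n}r_0$. Let $K_n$ be the closed $\delta_n$-neighbourhood of $\Omega_n$. Take $P$ from Lemma~\ref{l3} with $\kappa\cdot\operatorname{length}(\partial\Omega_n)\le\delta_n$.

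(iii) Let $\tau:=\frac1{2\pi}(\Delta P)^-\lambda$. Divide $\CC$ into squares $\square_a$ with centres $a$ and side $\ell$. Let $A_n$ be the set of centres with $\tau_a:=\tau(\square_a)>0$. Put
\[
r_a:=\ell e^{-1/\tau_a},\qquad P_n(z):=P(z)+\sum_{a\in A_n}\int_{\square_a}\ln\Bigl|\frac{z-\zeta}{z-a}\Bigr|\dd\tau(\zeta).
\]
Then $\Delta P_n=(\Delta P)^+\lambda-2\pi\sum\tau_a\delta_a$, where $\delta_a$ is the unit mass at $a$. Also $\tau_a=O(\ell^2)$. On $\partial D(a,r_a)$ the term with index $a$ is at most $\tau_a\ln(1+\ell/r_a)\le1+\tau_a$. A term with index $a'\ne a$ is $O(\ell^3/|a-a'|)$ there, and these terms sum to $O(\ell)$.

We can therefore fix $\ell$ so small that $\tau_a<1$ and $\ell<r_0(a)$ for $a\in A_n$, the discs $\overline{D(a,r_a)}$ are disjoint and lie in $\Omega'\setminus K$, and
\begin{equation}\label{at}
\begin{gathered}
|P_n-P|\le2^{-n}\ \text{ on }K\cup(\CC\setminus\Omega'),\qquad P_n\le P(a)+2\ \text{ on }\partial D(a,r_a),\\
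\sum_{a\in A_n}\tau_a\gamma(a)e^{P(a)}\le C.
\end{gathered}
\end{equation}
The last constant is absolute by Lemma~\ref{l3}. This completes the step.

Let $\Pi\in\Hol_*(D)$ have simple zeros exactly at $\bigcup A_n$. Since $|P_n|+|h_n|\le2^{1-n}$ on $\overline\Omega_{n-1}$ and $\tau_a<1$, the function $\ln|\Pi|+\sum_{n\ge1}(P_n+h_n)$ is subharmonic. It is continuous off $\bigcup A_n$. Replace it in every $D(a,r_a)$ by its Poisson integral, and call the result $M$. Then $M$ is continuous and subharmonic, and it is harmonic within distance $\delta_n$ of $\partial\Omega_n$. Choose a continuous $r$ with $0<r<r_0$, $r(a)=r_a$, and $r=\delta_n$ on $\partial\Omega_n$.

Suppose that a holomorphic $f$ satisfies \eqref{no}. Fix $n$, and let $P$ and $\kappa$ be those of the $n$th step. For $a\in A_n$ we have
\[
M^{*r_a}(a)\le\ln\bigl(r_a|\Pi'(a)|\bigr)+H_n(a)+P(a)+3,\qquad\omega(a,r_a)\le\gamma(a)\tau_a.
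\]
On $\partial\Omega_n$ we have $M^{*r}=M\le\ln|\Pi|+H_n+\ln\kappa+2$. By \eqref{no} and \eqref{Cn},
\[
\Bigl|\operatorname{Res}_a\frac{fq_n}\Pi\Bigr|\le\frac{e^3\tau_a\gamma(a)e^{P(a)}}{nC_n},\qquad
\Bigl|\frac{fq_n}\Pi\Bigr|\le\frac{e^2\kappa}{nC_n\delta_n}\ \text{ on }\partial\Omega_n.
\]
The poles of $fq_n/\Pi$ in $\overline\Omega_n$ are simple and lie in $A_n$. Cauchy's formula, \eqref{at} and the choice of $\kappa$ give $|fq_n/\Pi|\le C/(nC_n)$ on $B$, where $C$ depends only on $\dist(B,\partial\Omega_0)$. By \eqref{Cn}, $|f/\Pi|\le C/n$ on $B$ for every $n$. Hence $f=0$.
\end{proof}

\section{Conversion without an additive term}

A domain with non-polar boundary is a {\it Parreau--Widom domain\/} if
\begin{equation}\label{PW}
\int_0^\infty b_1(\{G>t\})\dd t<\infty,
\end{equation}
where $b_1$ is the first Betti number. All finitely connected domains with non-polar boundary are of this type.

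\begin{theorem}\label{t4}
Let $\partial D$ be non-polar and $0<c<1$. The following are equivalent.
\begin{itemize}
\item[\bf w1.] $D$ is a Parreau--Widom domain.
\item[\bf w2.] Whenever $M\in\sbh_*(D)$ and $\Z$ satisfy {\bf h3}, there is $f\in\Hol_*(D)$ with $f(\Z)=0$ and $\ln|f(z)|\le M^{*c\,d(z)}(z)$ on $D$.
\end{itemize}
\end{theorem}

We use two known results. Let $\sigma$ be the density of the hyperbolic metric of $D$ with curvature $-4$, so that $\sigma\le1/d$.

\begin{theoB}[Widom \cite{W}]
Condition \eqref{PW} holds if and only if every flat unitary line bundle over $D$ has a non-zero bounded holomorphic section.
\end{theoB}

\begin{theoC}[Beardon--Pommerenke \cite{BP}]
For each $z\in D$ there are $a\in\partial D$ with $|z-a|=d(z)$ and $m\ge0$ such that $\{\zeta\colon e^{-m}d(z)<|\zeta-a|<e^md(z)\}\subset D$ and $1\le C(1+m)\sigma(z)d(z)$. The constant $C$ is absolute.
\end{theoC}

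\begin{proof}[Proof of Theorem \ref{t4}]
Assume {\bf w2}. A flat unitary line bundle over $D$ has a zero-free holomorphic section $\xi$, and $M:=-\ln|\xi|$ is harmonic. With $\Z=\varnothing$, statement {\bf w2} gives a bounded section $f\xi\ne0$. Theorem~B gives {\bf w1}.

Assume {\bf w1}. We first find a harmonic function $h$ on $D$ with
\begin{equation}\label{pom}
\sigma\,(1-e^{-2G})\le2e^h.
\end{equation}
This is a form of Pommerenke's description of the Widom condition \cite{P}; compare \cite{Dy}. We include a proof.

Exhaust $D$ by standard domains $\Omega_n\ni z_0$, and let $G_n,\sigma_n,\rho_n$ refer to $\Omega_n$. Locally $e^{-G_n}=|\varphi|$, where $\varphi$ is holomorphic and lifts to a self-map of the covering disc. By the Schwarz--Pick lemma,
\[
\Delta\ln\bigl(\sigma_n(1-e^{-2G_n})\bigr)=4\sigma_n^2-\frac{4|\varphi'|^2}{(1-|\varphi|^2)^2}\ge0.
\]
Let $\xi$ run over the critical points of $G_n$, with multiplicity. The function
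\[
h_n:=\ln|\nabla G_n|-G_n+\sum_\xi G_{\Omega_n}(\cdot,\xi)
\]
is harmonic on $\Omega_n$. At $\partial\Omega_n$ the upper limit of $\sigma_n(1-e^{-2G_n})$ is at most $2|\nabla G_n|=2e^{h_n}$. Hence $\sigma(1-e^{-2G_n})\le\sigma_n(1-e^{-2G_n})\le2e^{h_n}$ on $\Omega_n$.

For a regular value $t$, the number of critical points in $\{G_n>t\}$ equals the number of holes of this domain. By the maximum principle each of these holes contains a hole of $\Omega_n$, and so a point outside $D$. Their number is therefore at most $b_1(\{G>t\})$. By \eqref{PW}, $h_n(z_0)=\sum_\xi G_n(\xi)-\ln\rho_n(z_0)$ is bounded above. The $h_n$ are locally uniformly bounded below, so a subsequence converges by Harnack's theorem. This proves \eqref{pom}.

Take $a$ and $m$ from Theorem~C. The Green function of the annulus with pole $z$ has mean $m/2$ over the circle $|\zeta-a|=d(z)$. Averaging \eqref{green} over this circle gives $m/2\le\ln(3\rho(z)/d(z))$. Thus
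\[
\frac{\omega(z,c\,d(z))}{c\,d(z)}\le\frac{C\gamma(z)}{(1+m)d(z)}\le C\gamma(z)\sigma(z)\le Ce^{h(z)}.
\]
Apply Theorem~\ref{t2} to $M-h$, which has the same Riesz measure as $M$. Since $(M-h)^{*r}=M^{*r}-h$, a constant multiple of the resulting function satisfies {\bf w2}.
\end{proof}

\begin{corollary}\label{c1}
Let $D$ be a Parreau--Widom domain, and let $M^{*cd}\le M+C$ on $D$ for some $c\in(0,1)$. Then {\bf h1}, {\bf h2} and {\bf h3} are equivalent.
\end{corollary}

For $M=\alpha\ln\frac1{1-|z|}$ on $\DD$, an exact criterion of another form, in terms of harmonic majorants, is due to Luecking \cite{L}.

\section{Conversion with radial majorants}

In this section $D=\DD$, $z_0=0$, and $M$ is continuous, radial and subharmonic.

\begin{theorem}\label{t5}
Let $\beta\colon[0,1)\to[0,\infty)$ satisfy $\limsup_{t\to1}\beta(t)=\infty$, and put $W(z):=M^\sharp(z)-\beta(|z|)$. There is a sequence $\Z$ satisfying {\bf h2} for $M$ such that no $f\in\Hol_*(\DD)$ with $|f|\le\exp W$ vanishes on $\Z$.
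\end{theorem}

If $M$ is bounded, then $W\to-\infty$ along a sequence of circles, and $\Z=\varnothing$ works by the maximum principle. So assume that $M$ is unbounded and, after adding a constant, that $M\ge1$.

\begin{lemma}\label{l4}
For every $\eta\in(0,1)$ there are a polynomial $F$, a function $s\in\sbh_*(\CC)$ with $s(0)=0$, and a compact $E\subset\DD$ such that:
\begin{itemize}
\item[\rm(a)] $\ln|F|+s\le M$ and $s\le\eta M$ on $\DD$, and $\ln|F|\le M$ on $D(0,1-\eta)$;
\item[\rm(b)] $|F|\ge1/\eta$ on $E$;
\item[\rm(c)] if $g$ is holomorphic on $\DD$ and $|gF|\le e^W$ on $E$, then $|g|\le\eta$ on $D(0,1/4)$.
\end{itemize}
\end{lemma}

\begin{proof}
All constants $C$ in this proof are absolute. Write $y=\ln|z|$ and $\Phi(y):=M(e^y)$. The function $\Phi$ is convex and non-decreasing. For $-1/2<x<0$ let $a(x)$ be the largest $a\le|x|/3$ with
\begin{equation}\label{sec}
\Phi(x+a)+\Phi(x-a)-2\Phi(x)\le1,
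\end{equation}
and put $\Lambda(x):=\ln(|x|/a(x))>1$. For $|y-x|\le a(x)$, $\Phi(y)$ exceeds a supporting line at $x$ by at most $1$. So $M^{*r}(z)\le\Phi(x)+1$ for $|z|=e^x$ and $r=a(x)/4$. By \eqref{disc},
\begin{equation}\label{Ms}
M^\sharp(e^x)\le\Phi(x)+\Lambda(x)-\ln\Lambda(x)+C.
\end{equation}

{\it The function $s$.} We choose first a large $A$, depending on $\eta$. Then we choose $x_0<0$ close to $0$ with $\beta(e^{x_0})$ large, depending on $\eta$ and $A$. For $i\ge0$ put
\[
x_i:=\frac{1+2^{-i}}2\,x_0,\quad a_i:=a(x_i),\quad\Lambda_i:=\Lambda(x_i),\quad
\alpha_i:=1-\frac1{\Lambda_i},\quad N_i:=\Bigl\lceil\frac{4^{i+1}A\Lambda_i}{|x_0|}\Bigr\rceil.
\]
Then
\begin{equation}\label{N}
N_l|x_i-x_l|\ge2^lA\Lambda_l\quad(i\ne l),\qquad N_ia_i\le C4^iA\Lambda_ie^{-\Lambda_i}.
\end{equation}
The $a_i$ are bounded away from zero, so there is a first $n\ge0$ with $N_na_n>2^{-n}/A$. For $i<n$ we have $a_i<|x_i|/3$, so equality holds in \eqref{sec} for $(x_i,a_i)$. For $i<n$ put $w_i:=(ze^{-x_i})^{N_i}$ and $t_i:=|1-w_i|/\max\{1,|w_i|\}$. Define
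\[
s:=\sum_{i<n}\alpha_i\ln|1-w_i|=\Sigma(y)+\sum_{i<n}\alpha_i\ln t_i,\qquad
\Sigma(y):=\sum_{i<n}\alpha_iN_i(y-x_i)^+.
\]
We have $|t_l-1|\le e^{-N_l|y-x_l|}$. So at every point
\begin{equation}\label{tl}
|t_l-1|\le\exp(-2^{l-1}A)\quad\text{for all $l$ with at most one exception.}
\end{equation}
On the circle $y=x_i$ the only possible exception is $l=i$. For $y\le2x_0$ there is none.

{\it The remaining majorant.} For $i<n$, the measure $\dd\pi_i(t):=(a_i-|t-x_i|)^+\dd\Phi'(t)$ has mass $1$. Put
\[
\Psi(y):=\Phi(y)-\sum_{i<n}\alpha_iN_i\int(y-t)^+\dd\pi_i(t).
\]
Since $\sum_{i<n}N_ia_i\le2/A$, we have $(1-2/A)\Phi''\le\Psi''\le\Phi''$ as measures. Also $\Psi=\Phi$ for $y\le2x_0$. So $\Psi$ is convex and non-decreasing, and
\begin{equation}\label{Psi}
0\le\Phi-\Psi\le2\Phi/A,\qquad|\Phi-\Psi-\Sigma|\le2/A.
\end{equation}
By \eqref{tl} and \eqref{Psi}, $s\le Ce^{-A/2}$ for $y\le2x_0$, and $s\le4\Phi/A+C$ everywhere. As $A$ and $\Phi(2x_0)$ are large, $s\le\eta M$.

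{\it The polynomial $F$.} For $i<n$, the slopes of the chords of $\Psi$ over $[x_i-a_i,x_i]$ and $[x_i,x_i+a_i]$ differ by an amount between $1/(2a_i)$ and $1/a_i$. The broken line formed by these chords, extended outwards, lies below $\Psi+1$. Round the left slope up to an integer $m_i\ge0$. Then
\[
\Psi(x_i)+m_i(y-x_i)+(y-x_i)^+/(2a_i)\le\Psi(y)+2\qquad(y<0).
\]
Put $k_i:=\lfloor1/(2a_iN_i)\rfloor$, so that $2^{i-2}A\le k_i\le e^{\Lambda_i}$. Put also $m_n:=\lceil\Psi'(x_n+)\rceil$. Define
\[
F_i:=e^{\Psi(x_i)}(ze^{-x_i})^{m_i}\bigl(1+w_i+\dots+w_i^{k_i-1}\bigr)\quad(i<n),\qquad
F_n:=e^{\Psi(x_n)}(ze^{-x_n})^{m_n}.
\]
Then
\begin{equation}\label{Fi}
|F_i|\le e^{\Psi+2}\min\{k_i,2/t_i\}\quad(i<n),\qquad|F_n|\le e^{\Psi+1}.
\end{equation}
Let $F:=c\bigl(\sum_{i<n}2^{-i}F_i+100F_n\bigr)$, with a small absolute constant $c>0$. Note that $\min\{k_i,2/t_i\}\,t_i^{\alpha_i}\le2k_i^{1-\alpha_i}\le2e$. So \eqref{tl}--\eqref{Fi} give $\ln|F|+s\le M$ on $\DD$, and $\ln|F|\le M$ for $y\le2x_0$. This proves (a).

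Let $E$ consist of the circle $y=x_n$ and the sets $E_i:=\{w_i=1\}$, $i<n$. For large $A$, \eqref{tl} and \eqref{Fi} show that the term with $F_n$ dominates on the circle and the term with $F_i$ dominates on $E_i$:
\begin{equation}\label{low}
|F|\ge ce^{\Psi(x_n)}\ \text{ for }y=x_n,\qquad|F|\ge c\,2^{-i-1}k_ie^{\Psi(x_i)}\ \text{ on }E_i.
\end{equation}
Since $\Psi(x_i)\ge\Phi(2x_0)$, (b) follows.

{\it Proof of\/} (c). Put $\Pi:=\prod_{i<n}(1-w_i)$ and
\[
\theta_i:=\exp\Bigl(-\beta(e^{x_i})-\sum_{l<i}(1-\alpha_l)N_l(x_i-x_l)\Bigr),\qquad0\le i\le n.
\]
By \eqref{N}, $\theta_i\le\exp(-2^{i-1}A)$ for $i\ge1$. By \eqref{tl}, on the circle $y=x_i$ we have
\[
\prod_{l\ne i}|1-w_l|\ge\frac12\exp\sum_{l<i}N_l(x_i-x_l).
\]
Combine this with \eqref{Ms}, \eqref{Psi} and \eqref{low}. For $g$ as in (c) we obtain
\[
\sum_{\zeta\in E_i}\Bigl|\frac{g(\zeta)}{\Pi'(\zeta)}\Bigr|\le\frac{C2^ie^{\Lambda_i}}{k_i\Lambda_i}\theta_i\le C8^iA\theta_i,\qquad
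\max_{y=x_n}\Bigl|\frac g\Pi\Bigr|\le\frac{Ce^{\Lambda_n}}{\Lambda_n}\theta_n\le C8^nA^2\theta_n.
\]
The second inequality in each chain uses \eqref{N}, together with $1/k_i\le4N_ia_i$ and $N_na_n>2^{-n}/A$ respectively. Cauchy's formula for $g/\Pi$ now gives, on $D(0,1/4)$,
\[
|g|\le CA^2\Bigl(e^{-\beta(e^{x_0})}+\sum_{i\ge1}8^i\exp(-2^{i-1}A)\Bigr)\le\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
We choose $\e_1,\eta_1,\e_2,\eta_2,\dots>0$ in this order. From now on $(F_j,s_j,E_j)$ denotes the triple given by Lemma~\ref{l4} for $\eta_j$, and $C_j:=\sup_\DD(\ln|F_j|+s_j)^+$. At step $j$ we require, for all $i<j$,
\begin{gather*}
\e_j\exp\sup_\DD\sum_{l<j}s_l\le2^{-j},\qquad\e_j\max_{E_i}e^M\le2^{-j-2}\e_i,\qquad E_i\subset D(0,1-\eta_j),\\
\eta_j\le2^{-j}\e_j,\qquad\eta_j\le\frac{2^{-j}}{C_i+1},\qquad4\eta_j\sup_\DD\Bigl|\sum_{l<j}\e_lF_l\Bigr|\le\e_j.
\end{gather*}
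By (a), $F:=\sum\e_jF_j$ is holomorphic on $\DD$, and $s:=\sum s_j$ is subharmonic on $\DD$ with $s(0)=0$. Moreover,
\[
\ln|F_j|+\sum_{l\ge j}s_l\le\min\{M,C_j\}+\frac M{C_j+1}\le M+1,
\]
so $\ln|F|+s\le M+1$. By (a) and (b), $|F|\ge\e_j|F_j|/2>0$ on $E_j$.

Let $\Z$ be the zero sequence of $F$. It satisfies {\bf h2} by Theorem~\ref{t1}. If $f(\Z)=0$ and $|f|\le e^W$, then $g:=f/F$ is holomorphic. By (c), $|g|\le2\eta_j/\e_j\le2^{1-j}$ on $D(0,1/4)$ for every $j$. Hence $f=0$.
\end{proof}

\begin{corollary}\label{c2}
Let $M$ be a continuous radial subharmonic function on $\DD$. Statements {\bf h1} and {\bf h2} are equivalent for all $\Z$ if and only if
\begin{equation}\label{rad}
\nu_M\bigl(D(0,t)\bigr)=O\Bigl(\frac1{1-t}\Bigr),\qquad t\to1.
\end{equation}
\end{corollary}

\begin{proof}
By Jensen's formula, \eqref{rad} gives $M^{*d/2}\le M+C$, so Corollary~\ref{c1} applies.

Conversely, assume the equivalence. By \eqref{disc}, the radial function $\beta:=M^\sharp-M+C$ is non-negative for large $C$, and it is locally bounded. By Theorem~\ref{t5} it must be bounded. Using \eqref{disc} again, we find $c>0$ such that for each $z$ there is $r\ge c\,d(z)$ with $M^{*r}(z)\le M(z)+C$. Jensen's formula then gives $\nu_M(D(z,c\,d(z)/2))\le C$. The disc $D(0,t)$ is covered by $O(1/(1-t))$ such discs, and \eqref{rad} follows.
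\end{proof}

\end{document}
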